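# A short proof that quantum cohomology is a Maurer–Cartan twist of symplectic cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borman, El Alami and Sheridan proved that the quantum cohomology of a monotone symplectic manifold is a Maurer–Cartan twist of the symplectic cohomology of a suitable divisor complement. We give a simpler proof. Generic Floer data on the closed manifold give an L∞ algebra, and one marked point on the divisor gives it a connection in the Novikov variables. We cancel the orbits near the divisor algebraically and then integrate the connection.

## 1. Introduction

Let $(M,\omega)$ be a closed symplectic manifold with $[\omega]=2\kappa c_1(M)$, $\kappa>0$. We rescale $\omega$ so that $\kappa=1$. Let $D=D_1\cup\dots\cup D_N$ be an orthogonal simple crossings divisor with
$$2c_1(M)=\sum_j\lambda_j\,\mathrm{PD}(D_j),\qquad \lambda_j\in\mathbb Q_{>0},$$
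and put $X=M\setminus D$. Let $\Bbbk$ be a field of characteristic zero, and set
$$R^+=\Bbbk[q_1,\dots,q_N]\subset R=\Bbbk[q_1^{\pm1},\dots,q_N^{\pm1}],\qquad |q_j|=\lambda_j .$$
Write $\mathfrak m=(q_1,\dots,q_N)\subset R^+$ and $QH^*(M;R)=H^*(M;\Bbbk)\otimes R$.

Let $(SC^*(X),\ell_X)$ be the L∞ algebra of symplectic cochains constructed in [BES1]. As in [BES2], we use orbits that are contractible in $M$ and auxiliary data adapted to $M$. A *Maurer–Cartan element* is an element $\beta$ of degree 2 with $\sum_{d\ge1}\frac1{d!}\ell_X^d(\beta,\dots,\beta)=0$. It defines a differential $\ell^1_\beta=\sum_{d\ge0}\frac1{d!}\ell_X^{d+1}(\beta,\dots,\beta,\cdot)$.

**Theorem A** (the main theorem of [BES2]). *Suppose that $\lambda_j\le2$ for all $j$. There is a Maurer–Cartan element $\beta\in SC^*(X)\otimes\mathfrak m$ and an isomorphism of graded $R$-modules*
$$H^*\big(SC^*(X)\,\widehat\otimes\,R,\ \ell^1_\beta\big)\cong QH^*(M;R).$$

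Here $\widehat\otimes$ is the degreewise completion with respect to the degree in $R$.

### Previous work

Borman, Sheridan and Varolgunes conjectured this statement [BSV, Conjecture 1.25]. They proved a version in which $SC^*(X)$ is replaced by a quasi-isomorphic complex and no Maurer–Cartan element appears. Pomerleano and Seidel [PS] proved a finer result for smooth anticanonical $D$. The only proof of Theorem A that I know of is that of [BES2].

That proof uses Floer data preserving $D$, for which curves inside $D$ need not be regular. It needs:

- arbitrarily many divisor marked points, with tangency conditions;
- a compactness theorem excluding orbits near $D$, proved by summing index and action inequalities over bubble trees;
- a gauge flow in an algebra whose L∞ relations hold only on a subspace;
- truncated complexes, spectral sequence comparisons, a comparison with generic data, and several estimates from [BSV].

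### What is new

Our proof needs none of these four ingredients. It rests on one observation. Suppose a family of L∞ structures satisfies
$$q_j\,\partial\ell/\partial q_j=[\ell,h_j],$$
where the $h_j$ involve only monomials of positive degree. Then a formal change of coordinates makes the family constant, and the image of the origin is a Maurer–Cartan element.

We obtain this equation from generic Floer data on $M$ and a single marked point (§3). Breaking along orbits near $D$ is allowed, and those orbits are then removed by Gaussian elimination (§4). Integrating the equation gives $\beta$ and the isomorphism together (§5). A limiting argument for finitely many rigid moduli spaces shows that $\beta$ contains no negative powers of the $q_j$ (§6). This completes the proof of Theorem A.

Section 7 contains two complements. First, our $\beta$ is given by the same equation and curve counts as the element of [BES2]. Second, the argument proves the following conjecture from [BES2, §1.4], of which I know no earlier proof.

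**Theorem B.** *For arbitrary $\lambda_j>0$, the construction gives a Maurer–Cartan element $\beta\in SC^*(X)\otimes\mathfrak m$, and $H^*(SC^*(X)\widehat\otimes R,\ell^1_\beta)$ is the relative symplectic cohomology $SH^*_M(\mathbb L;R)$ of the skeleton $\mathbb L$ of $X$.*

### Inputs and credit

We use McLean's normal form near $D$ and the construction of the L∞ operations in [BES1], both of which are needed to state the theorem. We also use standard Floer theory on closed monotone manifolds. No lemma of [BES2] and no theorem of [BSV] is used.

The weight-zero marked point carrying a sprinkle is an idea of [BES2]. The radial Hamiltonians and the index computation are modelled on [BSV]. Lemma 2 is a form of the integrated maximum principle of [AS]. Filtrations by energy outside a Liouville domain appear in work of Sun [Sun] and Groman [G], and Groman also uses that exterior generators are contractible at leading order. Section 5 is the classical Poincaré normal form argument.

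## 2. Hamiltonians and two filtrations

We use the convention $\iota_{X_H}\omega=-dH$, and write $u\cdot D=(u\cdot D_j)_j\in\mathbb Z^N$.

### 2.1. A radial function

McLean's normal form [McL, §5] provides neighbourhoods $U_j$ of $D_j$, functions $r_j\ge0$ on $U_j$, and a primitive $\theta$ of $\omega|_X$ with Liouville field $Z$. They have the following properties.

- Each $\bigcap_{i\in I}U_i$ is a bundle of standard polydiscs over $\bigcap_{i\in I}D_i$. The function $r_i$ is $\pi$ times the squared radius in the $i$th factor, and it generates the rotation of that factor.
- $Z(r_j)=r_j-\lambda_j$.
- $\int_u\omega-\int_{\partial u}\theta=\lambda\cdot(u\cdot D)$ for every surface $u$ with boundary in $X$.

Put $s_j=1-r_j/\lambda_j$, so that $Z(s_j)=s_j$. Fix a small $\epsilon>0$ such that each $\{s_j\ge1-2\epsilon\}$ is compact in $U_j$. Choose a smooth function $\chi$ which vanishes on $(-\infty,1-\epsilon]$, has positive derivative elsewhere, and satisfies $\chi(1)=1$. Define
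$$\rho(p)=\min\Big\{r\ge1-\epsilon:\ \sum_{j:\,p\in U_j}\chi\big(s_j(p)/r\big)\le1\Big\}.$$
Then $\rho\le(1-\epsilon)^{-1}$ everywhere, and $\rho\ge1$ on $D$.

Where $\rho>1-\epsilon$, the implicit function theorem shows that $\rho$ is a smooth function of the $s_j$. It is homogeneous of degree one, nondecreasing in each $s_j$, and independent of those $s_j$ that are at most $1-2\epsilon$. So on this region $Z(\rho)=\rho$, and $X_\rho$ is tangent to each $D_j$.

Fix $1-\epsilon<\sigma_1<\sigma_2<1$. We call $\{\sigma_1\le\rho\le\sigma_2\}$ the *neck*. The Liouville domain $W=\{\rho\le\sigma_2\}$ is the one used to define $SC^*(X)$.

### 2.2. Hamiltonians

Fix $\delta>0$. Let $H=\varphi(\rho)$, where $\varphi$ is smooth and convex, equals $\delta$ near $1-\epsilon$, and equals $K\rho-c$ for $\rho\ge\sigma_1$. Since Reeb periods form a set of measure zero, for almost every $K$ no multiple $nH$, $n\geq 1$, has a 1-periodic orbit in the neck. We take such a $K$. Note that $c\to\infty$ as $K\to\infty$.

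Choose a smooth $b:M\to[0,\delta]$ vanishing exactly on the neck, and put
$$H_n=n(H-a_nb),\qquad a_n:S^1\times M\to(0,1),\qquad \max a_{n+1}<\min a_n .$$
We take the $a_n$ generic and $C^2$-small. The 1-periodic orbits of $H_n$ are then nondegenerate and miss both $D$ and the neck. An orbit is *inner* if it lies in $W$, and *outer* otherwise.

For an orbit $x$ with capping disc $v$, let $|x,v|$ be its Conley–Zehnder degree, normalised to be the Morse index for small Hamiltonians. Define
$$|x|=|x,v|+\lambda\cdot(v\cdot D),\qquad \mathcal A(x)=\int_{S^1}H_n(x)-\int x^*\theta,$$
$$\mathcal Q(x)=\begin{cases}0&x\text{ inner},\\ \mathcal A(x)+nc&x\text{ outer}.\end{cases}$$
Signs are governed by the parity of $|x,v|$, and $R$ is even.

Let $CF^*(H_n)$ be the $\Bbbk$-vector space spanned by the orientation lines of all contractible orbits, inner and outer. Put
$$V=\bigoplus_{n\ge1}CF^*(H_n)[t]\otimes R,\qquad |t|=-1,\quad t^2=0 .$$
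A *generator* is an element $z=q^mt^ex$. The factor $q^m$ adds $\lambda\cdot m$ to each of $|\cdot|$, $\mathcal A$ and $\mathcal Q$. The factor $t$ does not change $\mathcal A$ or $\mathcal Q$. Inner generators span $V^{\rm in}=SC^*(X)\otimes R$.

Until §7.2 we assume that $\lambda_j\le2$. This is used only through the next lemma.

**Lemma 1.** *There is a constant $C\ge 0$, depending only on $\dim M$, such that if the $a_n$ are small enough then $|z|\ge\mathcal Q(z)-C$ for every generator $z$.*

*Proof.* It suffices to bound $|x,v|-\mathcal Q(x,v)$ from below, where $\mathcal Q(x,v)=\mathcal Q(x)-\lambda\cdot(v\cdot D)$. Explicitly,
$$\mathcal Q(x,v)=-\int v^*\omega+\begin{cases}\int x^*\theta&x\text{ inner},\\ \int H_n(x)+nc&x\text{ outer}.\end{cases}$$
Replace $|x,v|$ by the mean index, with the matching sign. The mean index differs from $|x,v|$ by a bounded amount, is continuous in the linearised flow, and is additive under products of paths up to a bounded error [SZ, BG]. These bounds depend only on $\dim M$.

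Both terms are now defined and continuous for all orbits, including degenerate ones and those on $D$. By Arzelà–Ascoli it suffices to treat an orbit $x$ of $nH$ itself.

If $H$ is constant near $x$, both terms vanish for the constant cap. Otherwise, near $x$,
$$X_{nH}=-\sum_i\nu_iX_{r_i},\qquad \nu_i=-\partial(nH)/\partial r_i\ge0 .$$
The orbit lies in one polydisc fibre. Cap it there, so that $\int v^*\omega=-\sum\nu_ir_i$. Euler's identity for $\rho$ gives $n\rho\varphi'=\sum\nu_i(\lambda_i-r_i)$. Hence, for inner and outer orbits alike,
$$\mathcal Q(x,v)=\sum\nu_ir_i+n\rho\varphi'=\sum\lambda_i\nu_i .$$

Trivialise $TM$ equivariantly over the fibre. The linearised flow is the product of the clockwise rotations with speeds $\nu_i$ and the path $1+\tau S$, $0\le\tau\le1$, where $S=-\sum X_{r_i}\otimes d\nu_i$. The rotations have mean index $2\sum\nu_i$. Since $S^2=0$, the second path is unipotent and has mean index zero. So the quantity to be bounded is
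$$\sum_i(2-\lambda_i)\nu_i+O(1), \tag{1}$$
and the sum is nonnegative. ∎

In particular $SC^*(X)$ is bounded below, so $SC^*(X)\widehat\otimes R=V^{\rm in}$.

Set $B=C+3$ and **choose the slope $K$ so that $c>B$**. Generators of degree at most 3 have $\mathcal Q\le B$, whereas outer generators with $\mathcal A\ge0$ have $\mathcal Q\ge c$. Therefore
$$\text{no outer generator has both }|z|\le3\text{ and }\mathcal A(z)\ge0. \tag{2}$$

## 3. An L∞ algebra with a connection

### 3.1. Domains and Floer data

We use the domains of [BES1], which adapt those of [AS]. A domain consists of $d$ distinct input points in $\mathbb C$, with weights $n_i\ge1$, and a finite set $F$ of *sprinkles*. Each sprinkle is assigned to an input and lies on the positive horizontal ray from that input. Domains are taken up to translation and positive dilation.

The output is $\infty$, with weight $n_0=\sum n_i+|F|$. Let $\Sigma$ be $\mathbb C$ minus the inputs. The case $d=1$, $F=\emptyset$ is the Floer cylinder. The other spaces of domains have dimension $2d-3+|F|$ and are compactified by trees of domains.

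We also allow **one** further input $*$, of weight zero, which is not removed from $\Sigma$. If $*$ carries no sprinkle, all data are pulled back by forgetting it. Since there is only one such point, every internal edge of a tree has positive weight.

On each domain choose the following data, compatibly with gluing and with relabelling of inputs and sprinkles, as in [BES1].

- A one-form $\gamma$ with $d\gamma\le0$, equal to $n_i\,dt$ far out on the cylindrical ends. (On the ends, $(s,t)$ are the usual coordinates.)
- A Hamiltonian $G=H-ab$, where $a:\Sigma\times M\to(0,1)$ equals $a_{n_i}$ far out on the ends and satisfies $d_\Sigma a\wedge\gamma\ge0$. Except on Floer cylinders, we require strict inequality on $\{p\}\times M$ for some $p\in\Sigma$.
- A domain-dependent compatible almost complex structure $J$. On the neck it equals a fixed structure with $\theta\circ J=d\rho$. **It need not preserve $D$.**

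Floer cylinders carry translation-invariant data. On any other domain $n_0>n_i$ for all $i\geq 1$. So we can take $a$ to be a constant between $\max a_{n_0}$ and the $\min a_{n_i}$, interpolated monotonically on the ends. The conditions on $a$ are convex and preserved by gluing, so consistent choices exist. Since $G\ge0$, they imply $d_\Sigma(G\gamma)\le0$.

A *solution* is a finite-energy map $u:\Sigma\to M$ with $(du-X_G\otimes\gamma)^{0,1}=0$.

**Lemma 2.** *Let $u$ be a solution with inputs $x_1,\dots,x_d$ and output $x_0$. Put $z_i=q^{m_i}x_i$ for $i\ge1$, and $z_0=q^{u\cdot D+\sum m_i}x_0$.*

*(a) $\mathcal A(z_0)\ge\sum_{i\geq1}\mathcal A(z_i)$ and $\mathcal Q(z_0)\ge\sum_{i\geq1}\mathcal Q(z_i)$.*

*(b) If $x_0$ is inner, equality holds for $\mathcal Q$ exactly when $u$ lies in $W$.*

*(c) Suppose $\mathcal A(z_i),\mathcal Q(z_i)\ge0$ for all $i\ge1$. If $u$ maps a circle $\{s\}\times S^1$ of an end or gluing cylinder into $\{\rho\ge\sigma_2\}$, then $\mathcal Q(z_0)\ge c$.*

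*Proof.* Choose $f=f(\rho)$ equal to 0 for $\rho\le\sigma_1$ and to 1 for $\rho\ge\sigma_2$, with $f'>0$ in between. On $\Sigma\times M$ put
$$\Omega=\omega-d(G\gamma),\qquad \zeta=(1-f)(\theta-G\gamma)+fc\gamma,\qquad \Omega'=\Omega-d\zeta .$$
With $\alpha=\theta-K\rho\gamma$ on the neck, we have
$$\Omega'=f\,(\Omega-c\,d\gamma)+f'\,d\rho\wedge\alpha .$$

Pull these forms back by the graph of $u$. Then $\Omega$ is the energy density minus $d_\Sigma(G\gamma)$, so $\Omega\ge0$. On the neck $\alpha=\theta(du-X_G\otimes\gamma)$, and the equation gives $d(\rho\circ u)=\alpha\circ j_\Sigma$. Hence $d\rho\wedge\alpha=|d(\rho\circ u)|^2\,\mathrm{vol}$, and $\Omega'\ge0$.

For every orbit, $\int_x\zeta=\mathcal Q(x)-\mathcal A(x)$. Stokes' theorem therefore gives
$$\int_\Sigma\Omega=\mathcal A(z_0)-\sum_{i\ge1}\mathcal A(z_i),\qquad \int_\Sigma\Omega'=\mathcal Q(z_0)-\sum_{i\ge1}\mathcal Q(z_i).$$
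This proves (a).

If $\int\Omega'=0$, then $\rho\circ u$ is locally constant wherever it lies in $(\sigma_1,\sigma_2)$. When $x_0$ is inner, connectedness forces $\rho\circ u\le\sigma_1$. Conversely, if $u$ lies in $W$, then all orbits are inner and $u\cdot D=0$. This proves (b).

For (c), let $\Sigma'$ be the side of the circle not containing the output, and let $I$ be its set of inputs. The integral of $\zeta$ over the circle is $nc$ for some $n\ge1$. So
$$\int_{\Sigma'}\Omega'=\int_{\Sigma'}\Omega+nc-\sum_{i\in I}\big(\mathcal Q(z_i)-\mathcal A(z_i)\big)\ \ge\ c-\sum_{i\in I}\mathcal Q(z_i).$$
Since $\int_\Sigma\Omega'\ge\int_{\Sigma'}\Omega'$, we get $\mathcal Q(z_0)\ge c$. ∎

### 3.2. Operations

Define operations on $V$ by the rule of [BES1]. The coefficient of $x_0$ in $\tilde\ell^d(t^{e_1}x_1,\dots,t^{e_d}x_d)$ is the signed count of rigid solutions with $e_i$ sprinkles on the $i$th input, each weighted by $q^{u\cdot D}$. The coefficient of $tx_0$ is determined by $\partial_t$-linearity, so it counts solutions with one sprinkle fewer. Finally,
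$$\ell^1z=\tilde\ell^1z+(-1)^{|z|}\partial_tz,\qquad \ell^d=\tilde\ell^d\quad(d\ge2).$$
Counting only solutions in $W$ gives $\ell_X$, by definition.

Let $\xi_j$ be a symbol of degree 2 standing for the input $*$ with the constraint $u(*)\in D_j$. The same rule defines $\tilde\ell^{d+1}(t^e\xi_j,z_1,\dots,z_d)$, where $\tilde\ell^1(\xi_j)=0$. Put
$$h_j^d(z_1,\dots,z_d)=\tilde\ell^{d+1}(t\xi_j,z_1,\dots,z_d),\qquad d\ge0 .$$
The constant term $h_j^0$ counts planes through $D_j$.

Let $S(V)=\bigoplus_{d\ge0}\mathrm{Sym}^d_RV$ be the graded symmetric coalgebra, with $V$ shifted down in degree by 2. We identify a collection of symmetric operations with the coderivation of $S(V)$ that it defines. Then $\ell$ has degree 1 and $h_j$ has degree 0. Degrees of individual generators will always mean the unshifted degree $|z|$. Let $E_j=q_j\,\partial/\partial q_j$ act on coefficients.

**Proposition 3.** *For generic data these operations are defined, and*
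$$\ell\circ\ell=0,\qquad[\ell,E_j+h_j]=0,\qquad H^*(V,\ell^1)\cong QH^*(M;R).$$

*Proof.* **Transversality.** For Floer cylinders this is [FHS]. On another domain, we can vary $J$ at any point where $u$ is off the neck and $du\ne X_G\otimes\gamma$. If there is no such point, then $u$ never reaches the neck, because $X_G$ preserves it. In that case we vary $a$ where its inequality is strict. The usual inductive Sard–Smale argument makes all moduli spaces regular. It also makes evaluation at $*$ transverse to $D$ and to the spheres considered below.

**Compactness.** The virtual dimension determines $\lambda\cdot(u\cdot D)$, and so bounds the energy. Consider a limit with sphere bubbles, in a moduli space of dimension at most 1. By monotonicity, deleting the bubbles lowers the virtual dimension by at least 2. If $*$ has no sprinkle on its component, we also forget $*$ and its constraint, which does not change the dimension. We obtain a regular broken solution of negative dimension, a contradiction, except in two cases.

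1. Only a constant Floer cylinder remains, and a sphere of Chern number 1 was attached to it.
2. The point $*$ carries its sprinkle, and the constraint has moved onto a bubble attached at $*$. Dropping the constraint adds 2 to the dimension. So the bubble is a single sphere of Chern number 1, and the component containing $*$ moves in a family of dimension at most 1.

Spheres of Chern number 1 are simple. Generically, those not contained in $D$ sweep out a set of codimension 2, and $D$ itself has codimension 2. These sets are generically missed by the orbits in case 1, as in [HS], and by $u(*)$ in case 2. Thus there are no bubbles.

**Relations.** We use the boundary computation of [BES1]: when the moduli spaces of dimension at most 1 are regular and compact up to breaking, their boundary points give the L∞ relations. Terms with two sprinkles assigned to one input cancel by symmetry. The signs depend only on the orientations of the spaces of domains and the parities of the inputs.

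The normal bundle of $D_j$ is oriented of rank two, so $\xi_j$ enters this computation as an even input. Hence the L∞ relations hold for inputs from $V$ together with at most one $\xi_j$ or $t\xi_j$. In particular $\ell\circ\ell=0$.

A rigid solution with input $\xi_j$ is a rigid solution without that input, together with a point of $u^{-1}(D_j)$. The fibres of the map forgetting $*$ are complex curves, so these points are counted with their intersection signs. Therefore
$$\tilde\ell^{d+1}(\xi_j,\,\cdots)=[E_j,\ell]^d(\cdots).$$
Since $\ell^1(t\xi_j)=h_j^0-\xi_j$, the relation with first input $t\xi_j$ reads $\ell h_j-h_j\ell-[E_j,\ell]=0$, as claimed.

**Cohomology.** The map $x\mapsto q^{v\cdot D}[x,v]$ identifies $(V,\ell^1)$ with the telescope of the usual Floer complexes $CF^*(M,H_n;R)$, where a sphere class $A$ acts on $R$ by $q^{A\cdot D}$. Each of these computes $QH^*(M;R)$ by [PSS], and the continuation maps are quasi-isomorphisms. ∎

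## 4. Cancelling the outer orbits

Write an $R$-linear operator on $S(V^{\rm in})$ as $g=\sum_mq^mg_m$, with $g_m$ independent of $q$. The *order* of the term $q^mg_m$ is $\lambda\cdot m$. Orders lie in a discrete subgroup of $\mathbb Q$.

**Proposition 4.** *On $V^{\rm in}$ there are an L∞ structure $\bar\ell$ and coderivations $\bar h_j$ of degree 0 such that:*

*(i) $[\bar\ell,E_j+\bar h_j]=0$ and $H^*(V^{\rm in},\bar\ell^1)\cong QH^*(M;R)$;*

*(ii) all terms of $\bar\ell-\ell_X$ and of $\bar h_j$ have positive order;*

*(iii) $\bar h_j=h_j$ on inputs of degree 2 with $\mathcal A\ge0$.*

*Proof.* Extend $\mathcal A$ and $\mathcal Q$ additively to monomials, and call a map *filtered* if it decreases neither. By Lemma 2, $\ell$ and $h_j$ are filtered. Write $V=V^{\rm in}\oplus Y\oplus tY$, where $Y$ is the $R$-span of the outer orbits. Let $\pi_0,\pi_1,\pi_2$ be the projections from $S(V)$ to these three summands.

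The map $\pi_1\ell^1:tY\to Y$ is $ty\mapsto\pm(y-\mathfrak cy)$, where $\mathfrak c$ is the outer-to-outer part of the continuation map. Now $\mathfrak c$ preserves degree, does not decrease $\mathcal A$, and increases $n$ by one. So it raises $\mathcal Q$ by at least $c$, and it is locally nilpotent by Lemma 1. Hence $\pi_1\ell^1|_{tY}$ has a filtered inverse $\iota:Y\to tY$.

**The L∞ structure.** Define a coalgebra map $\Psi$ of $S(V)$ by
$$\pi_0\Psi=\pi_0,\qquad \pi_1\Psi=\pi_1,\qquad \pi_2\Psi=\iota\,\pi_1\ell .$$
It has no constant term, and its linear term is the identity plus a square-zero map. So it is invertible, with filtered inverse. Put $\ell'=\Psi\ell\Psi^{-1}$. From the definition and $\ell\circ\ell=0$,
$$\pi_1\ell'=\iota^{-1}\pi_2,\qquad \pi_2\ell'=0. \tag{3}$$
Thus $\ell'$ restricts to an L∞ structure $\bar\ell$ on $V^{\rm in}$, and the quotient complex $V/V^{\rm in}$ is acyclic.

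**The connection.** Write $\Psi(E_j+h_j)\Psi^{-1}=E_j+h_j'$, so that $\pi_ih_j'=\pi_ih_j\Psi^{-1}$ for $i=0,1$. Let $\eta_j$ be the filtered coderivation of degree $-1$ with
$$\pi_0\eta_j=\pi_1\eta_j=0,\qquad\pi_2\eta_j=\iota\,\pi_1h_j',$$
and put $h_j''=h_j'-[\ell',\eta_j]$. Then $E_j+h_j''$ still commutes with $\ell'$, and (3) gives $\pi_1h_j''=0$. Applying $\pi_1$ to the commutation relation gives
$$\iota^{-1}\pi_2(E_j+h_j'')=E_j\,\iota^{-1}\pi_2 .$$
So $\pi_2h_j''$ vanishes on $S(V^{\rm in})$, and $h_j''$ restricts to a coderivation $\bar h_j$ there. This proves (i).

**Leading order.** Let $\Pi:S(V)\to S(V^{\rm in})$ be the projection, so that $\Pi\Psi=\Pi$ and $\Pi\eta_j=0$. Write $\equiv$ for equality modulo maps that strictly raise $\mathcal Q$. Lemma 2(b) says that $\pi_0\ell\equiv\pi_0\ell_X\Pi$. It also gives $\pi_0h_j\equiv0$, because the curves counted by $h_j$ meet $D$. Hence
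$$\pi_0\ell'=\pi_0\ell\Psi^{-1}\equiv\pi_0\ell_X\Pi,\qquad \pi_0h_j''=\pi_0h_j\Psi^{-1}-\pi_0\ell'\eta_j\equiv0 .$$
On $V^{\rm in}$ the increase in $\mathcal Q$ is the order, so this proves (ii).

**Low degrees.** Consider the span of products of generators of degree 2 with $\mathcal A\ge0$. It is preserved by $E_j$ and $h_j$. On it, the maps $\pi_1\ell$, $\pi_2\eta_j$ and $\pi_2\eta_j\ell'$ take outer values of degree at most 3 with $\mathcal A\ge0$. They vanish by (2). So on this span $\Psi$ is the identity and $[\ell',\eta_j]=0$, which proves (iii). ∎

## 5. Integrating the connection

For each nonzero $m\in\mathbb Z^N$ choose rational numbers $\mu_j(m)$ with $\sum_j\mu_j(m)m_j=1$. For $m\in\mathbb N^N$ take $\mu_j(m)=1/|m|$, where $|m|=\sum m_j$.

We remove the terms of $\bar\ell-\ell_X$ one order at a time. Suppose they all have order at least $p>0$. If $\lambda\cdot m=p$, the coefficient of $q^m$ in $[E_j,\bar\ell]=[\bar\ell,\bar h_j]$ is
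$$m_j\,\bar\ell_m=[\ell_X,\bar h_{j,m}],$$
because $\bar h_j$ has positive order. Put
$$g=\sum_{\lambda\cdot m=p}\ \sum_j\mu_j(m)\,q^m\,\bar h_{j,m}. \tag{4}$$
Then the order-$p$ part of $\bar\ell$ is $[\ell_X,g]$, so $e^g\bar\ell e^{-g}-\ell_X$ has order greater than $p$.

Conjugate both $\bar\ell$ and the $E_j+\bar h_j$ by $e^g$. The commutation relations persist, and the new $\bar h_j$ still has positive order. So we can continue with the next order.

The composite $\Phi$ of all the $e^g$ converges on the completion of $S(V^{\rm in})$ by order. It is a coalgebra automorphism, equal to the identity up to terms of positive order. For the original $\bar\ell$ it satisfies
$$\ell_X\,\Phi=\Phi\,\bar\ell. \tag{5}$$

The element $\Phi(1)$ is group-like, so $\Phi(1)=e^\beta$ with $\beta\in SC^*(X)\widehat\otimes R$ of degree 2 and positive order. For $z\in V^{\rm in}$, the element $\phi(z)=e^{-\beta}\Phi(z)$ is primitive, so it also lies in $SC^*(X)\widehat\otimes R$. The map $\phi$ is graded and $R$-linear. It is the identity up to positive order, and is therefore invertible.

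Apply (5) to $1$ and to $z$, and project to word length one:
$$\sum_{d\ge1}\tfrac1{d!}\ell_X^d(\beta,\dots,\beta)=0,\qquad \ell^1_\beta\,\phi(z)=\phi(\bar\ell^1z).$$
Thus $\beta$ is a Maurer–Cartan element, and by Proposition 4(i),
$$H^*(SC^*(X)\widehat\otimes R,\ell^1_\beta)\cong QH^*(M;R).$$

## 6. Positivity

It remains to choose the generic data so that $\beta\in SC^*(X)\otimes\mathfrak m$.

For a generator $z=q^mt^ex$ with $x$ an orbit of $H_n$, put $w(z)=n+e$. By construction, the output of $h_j$ has $w$ equal to one plus the sum of $w$ over the inputs. Let $P$ be the $\Bbbk$-span of the inner generators with
$$|z|=2,\qquad \mathcal A(z)\ge0,\qquad m\in\mathbb N^N,\qquad w(z)\le|m| .$$
Since $w\ge1$, we have $P\subset SC^*(X)\otimes\mathfrak m$. Since $\lambda\cdot m\le B$ for these generators, $P$ is finite-dimensional.

**Lemma 5.** *The generic data can be chosen so that every solution $u$ counted by $h_j^d(z_1,\dots,z_d)$, for $d\ge0$ and generators $z_i\in P$, has $u\cdot D\in\mathbb N^N$.*

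*Proof.* The output $z_0$ has degree 2 and $\mathcal A(z_0)\ge0$, so it is inner by (2). Also
$$\lambda_{\min}\sum_{i\ge1}w(z_i)\le\sum_{i\ge1}\mathcal Q(z_i)\le\mathcal Q(z_0)\le B .$$
So only finitely many inputs and families of domains occur.

Write $b=b_{\rm in}+b_{\rm out}$, with the summands supported on the two sides of the neck. Define *reference data* as in §3.1, but with $b_{\rm in}$ in place of $b$, and with $J$ equal along $D$ to a fixed $J_0$ preserving every $TD_j$. For $J_0$ one can take the structure associated with a metric that is invariant, near each $D_j$, under the rotation about $D_j$.

For these data both $J$ and $X_G$ preserve each $D_j$. Positivity of intersections [CM, Proposition 7.1], applied to the graph, shows that every solution with inner asymptotic orbits has $u\cdot D\in\mathbb N^N$. The outer orbits may now be degenerate. However, the transversality and bubbling arguments of Proposition 3 apply unchanged to solutions with only inner orbits, since these need no perturbation along $D$. Fix reference data that are generic in this sense.

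Now use $b_k=b_{\rm in}+b_{\rm out}/k$ in place of $b$, having chosen the $a_n$ to be generic for all $k$ at once. The inner orbits, and hence $P$, do not depend on $k$. For each $k$ choose generic data as in §3, converging to the reference data on the finitely many relevant families as $k\to\infty$.

Suppose the conclusion fails for infinitely many $k$. Then there are rigid solutions $u_k$ with fixed asymptotics, bounded energy, and $u_k\cdot D\notin\mathbb N^N$. Since $\mathcal Q(z_0)\le B<c$, Lemma 2(c) says that no circle of an end or gluing cylinder is mapped into $\{\rho\ge\sigma_2\}$.

Breaking occurs only along limits of such circles. It can therefore occur only along inner orbits, which are nondegenerate. The dimension count of Proposition 3 now excludes both bubbling and breaking. So a subsequence converges to a rigid solution $u$ for the reference data. Then $u_k\cdot D=u\cdot D\in\mathbb N^N$ for large $k$ in this subsequence, a contradiction. ∎

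Let $S(P)$ be the $\Bbbk$-span of products of elements of $P$, including 1. Call a coderivation $g$ *effective* if each term $q^mg_m$ preserves $S(P)$, and vanishes on it unless $m\in\mathbb N^N$.

The $\bar h_j$ are effective. Indeed, they agree with $h_j$ on $S(P)$ by Proposition 4(iii). Each solution counted has $u\cdot D\in\mathbb N^N$ by Lemma 5, and $u\cdot D\neq0$ by Proposition 4(ii). It therefore raises $|m|$ by at least one and $w$ by exactly one, so its output lies in $P$.

Effectiveness is preserved by linear combinations, brackets, the operations $[E_j,\cdot]$, and passing to a single term. So every coderivation (4) in the induction is effective. Thus $e^\beta=\Phi(1)$ lies in the completion of $S(P)$, and
$$\beta\in P\subset SC^*(X)\otimes\mathfrak m .$$
**This proves Theorem A.** ∎

## 7. Complements

### 7.1. Comparison with the element of [BES2]

In [BES2, §4.4] the Maurer–Cartan element is the endpoint $\beta_1$ of a gauge flow. Every intersection with $D$ other than the distinguished one is a further marked point, weighted by $1-\tau$. After summing over labellings of those points, the flow is
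$$\frac{d\beta_\tau}{d\tau}=\sum_{j,m,d}\frac{(1-\tau)^{|m|-1}q^m}{d!}\,h^d_{j,m}(\beta_\tau,\dots,\beta_\tau),\qquad\beta_0=0. \tag{6}$$
This flow stays in $P$. By the compactness argument of Lemma 5 and the implicit function theorem, the counts it uses are the same for all regular data near the reference data. This includes nearby $D$-preserving data of the kind used in [BES2].

Our $\beta$ equals $\beta_1$. To see this, put $E=\sum E_j$ and $h=\sum h_j$. For $m\in\mathbb N^N$, step (4) changes $\sum_j\bar h_{j,m}$ by $-|m|g_m$, which makes it zero. Later steps do not affect it. Hence $\Phi(E+h)=E\Phi$ on $S(P)$.

Let a subscript $s$ on an operator denote the substitution $q_j\mapsto sq_j$ in its coefficients. The last identity says $s\partial_s\Phi_s=\Phi_sh_s$, while (6) says $(s\partial_s+h_s)e^{\beta_{1-s}}=0$. So $\Phi_s(e^{\beta_{1-s}})$ is independent of $s$. Comparing $s=1$ with $s=0$ gives $e^\beta=e^{\beta_1}$.

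### 7.2. Proof of Theorem B

Now allow arbitrary $\lambda_j>0$. Choose $\epsilon$ and then $\delta$ so small that
$$\vartheta:=\frac{\max(0,\,1-2/\lambda_{\max})}{(1-2\epsilon)^2}<1,\qquad \delta<(1-\vartheta)\lambda_{\min}.$$

**The index bound.** Convexity and $\rho\le(1-\epsilon)^{-1}$ give $\varphi\le\delta+2\epsilon\rho\varphi'$. So an orbit of $nH$ satisfies
$$\mathcal Q-\mathcal A+n\delta=n(\rho\varphi'-\varphi+\delta)\ge(1-2\epsilon)\,n\rho\varphi'\ge(1-2\epsilon)^2\sum\lambda_i\nu_i .$$
By (1), Lemma 1 is replaced by
$$|z|\ge\mathcal Q(z)-\vartheta\big(\mathcal Q(z)-\mathcal A(z)+n\delta\big)-C .$$
Hence there is a constant $B$, independent of $K$, such that $\mathcal Q(z)\le B$ whenever
$$|z|\le3,\qquad\mathcal A(z)\ge0,\qquad n\le1+\mathcal Q(z)/\lambda_{\min}.$$

Take $c>\max(B,\lambda_{\min})$. The last condition then holds for outer generators with $\mathcal A\ge0$, for generators of $P$, and for outputs of $h_j$ on $P$. So (2) and the bounds used in §6 remain valid.

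The only other use of Lemma 1 was to make series finite. They all converge in the degreewise $\mathcal Q$-completion $\widehat V$. So §§3–6, applied to $\widehat V$, give $\beta\in SC^*(X)\otimes\mathfrak m$ and
$$H^*(SC^*(X)\widehat\otimes R,\ell^1_\beta)\cong H^*(\widehat V,\ell^1).$$

**The skeleton.** By definition [BSV, §1.4], $SH^*_M(\mathbb L;R)$ is the cohomology of a telescope completed degreewise by action. One uses any increasing sequence of nondegenerate Hamiltonians tending to 0 on $\mathbb L$ and to $+\infty$ elsewhere.

Redefine $\rho$ on $\{\rho<\sigma_1\}$ by homogeneity along the Liouville flow, so that $\rho^{-1}(0)=\mathbb L$. Let $H_n'$ be a small perturbation of a convex smoothing of
$$\max\big(-\tfrac12 4^{-n},\ nK\rho-4^{-n}\big),$$
chosen so that $H_n'-H_n$ is constant on $\{\rho\ge\sigma_1\}$. These Hamiltonians form such a sequence. Let $V'$ be their telescope.

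The outer orbits are unchanged and keep their values of $\mathcal Q$, and we set $\mathcal Q=0$ on inner orbits. The action of an inner orbit is close to the intercept of a tangent line to the convex function, which lies in $[-4^{-n},0]$. For an outer orbit, $\mathcal Q-\mathcal A=4^{-n}$. So $|\mathcal Q-\mathcal A|\le1$ on $V'$, and its two completions coincide.

Take $\gamma$ to be a function of $s$ times $dt$ on continuation cylinders. The monotone continuation data for $V'$ can then be chosen to agree with those for $V$ on $\{\rho\ge\sigma_1\}$, up to additive constants. The inequality for $\mathcal Q$ in Lemma 2 uses the data only on this region, since $\Omega'$ vanishes elsewhere.

Interpolating between $H_n$ and $H_n'$ inside $\{\rho<\sigma_1\}$ therefore gives $\mathcal Q$-filtered homotopy equivalences of Floer complexes. They commute with the continuation maps up to $\mathcal Q$-filtered homotopy. The resulting map $V\to V'$ is a quasi-isomorphism on every quotient by $\{\mathcal Q\ge p\}$. By the Milnor exact sequence it is a quasi-isomorphism on completions. Hence $H^*(\widehat V,\ell^1)\cong SH^*_M(\mathbb L;R)$. ∎
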